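\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\p}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\dec}[1]{\stackrel{#1}{\rightsquigarrow}}

\title[A sutured decomposition formula for Links-Gould]{A sutured decomposition formula for the top coefficient of the Links-Gould invariant}
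\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the top coefficient of the Links-Gould invariant from Seifert surfaces to sutured submanifolds of $S^3$, grade it by first homology, and prove a decomposition formula along arbitrary surfaces, in analogy with Juh\'asz's formula in sutured Floer homology. Multiplicativity under plumbing and Murasugi sum is the case of a separating disk. We deduce that the top coefficient is carried by the guts of a Seifert surface and factors over their split pieces, and we obtain a product formula for satellites with fibred pattern. Examples show that neither the splitting hypothesis nor the dependence on the embedding can be removed.
\end{abstract}

\maketitle

\section{Introduction}

Gabai's theory of sutured manifolds studies a Seifert surface by cutting its complement along further surfaces \cite{Ga1}. The Alexander polynomial and knot Floer homology follow these cuts closely: their top terms extend to invariants of sutured manifolds, and a cut selects an extremal part of the invariant \cite{Ju,FJR}. In this paper we prove the same for a quantum invariant at generic $q$.
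\medskip

Let $LG(L;p,q)\in\Z[p^{\pm1},q^{\pm1}]$ be the Links-Gould invariant \cite{LG}, in the conventions of \cite{LNV1}. Our Seifert surfaces are connected, but need not have minimal genus. For such a surface $\Si$, no power of $p$ above $p^{1-\chi(\Si)}$ occurs in $LG(\p\Si;p,q)$ \cite{KT,LNV1}, and we write $\tp(\Si)\in\Z[q^{\pm1}]$ for the coefficient of that power. L\'opez Neumann and van der Veen proved that $\tp$ is multiplicative under plumbing \cite{LNV1}. Together with Anghel they extended this to all Murasugi sums \cite{ALNV}. See also \cite{CHKT} for canonical surfaces and \cite{LNV2} for the ADO invariants. In sutured terms, all these results concern a cut along one separating disk.
\medskip

To treat every cut we use \emph{flows}, meaning nowhere vanishing vector fields $u$ on $S^3$. A flow has a Hopf invariant $\la(u)\in\Z$. A \emph{block} of $u$ is a sutured submanifold $M\subset S^3$ with connected exterior $X$, which $u$ enters through $R_-$ and leaves through $R_+$. For instance, the sutured complement $M_\Si$ of a Seifert surface is a block of any flow adapted to $\Si$. We write $M\dec{S}M'$ for a decomposition along a surface $S$ transverse to $u$, and we allow product regions to be discarded from $M'$. Two flows that agree on $M$ have a difference class $\delta(u',u)\in H_1(X)$. Precise definitions are in Section \ref{sec:top}. Our main theorem is the following.

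\begin{Theorem}\label{thm:main}
There is a unique way to assign to each flow $u$ and each block $M$ of $u$ an element
\[
\TT(M,u)=\sum_{a\in H_1(M)}T_a\,e^a\in\Z[q^{\pm1}][H_1(M)]
\]
with the following properties, where $T(M,u)=\sum_aT_a$.
\begin{enumerate}
\item If $u$ is adapted to a Seifert surface $\Si$, then $\tp(\Si)=q^{1-\chi(\Si)-2\la(u)}\,T(M_\Si,u)$.
\item If $M\dec{S}M'$ and $i\colon M'\to M$ is the inclusion, then $T_a=0$ whenever $a\cdot S>0$, and
\[
\sum_{a\cdot S=0}T_a\,e^a=i_*\TT(M',u).
\]
\item If $u'=u$ on $M$, then $\TT(M,u')=\sum_aq^{2\lk(a,\,\delta(u',u))}\,T_a\,e^a$.
\item If a $2$-sphere separates $M$ into $M_1$ and $M_2$, then $\TT(M,u)=\TT(M_1,u)\,\TT(M_2,u)$.
\end{enumerate}
\end{Theorem}

Part (2) is the decomposition formula. The surface $S$ may have any genus and any number of components. It need not separate, and we assume neither tautness nor the boundary coherence required in \cite{Ju}. Since $\TT(\emptyset,u)=1$, the extremal part of $\TT(M,u)$ is $1$ whenever $S$ cuts $M$ into a product with vertical flow. For $S=\emptyset$ this is the formula of \cite{LNV1} for fibred links.

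\subsection{Topological applications}
When $S$ is null-homologous, no term is lost in (2). This gives a general multiplicativity theorem.

\begin{Corollary}\label{cor:guts}
Let $u$ be adapted to $\Si$. Suppose that a sequence of decompositions, each along a surface that is null-homologous relative to the boundary, turns $M_\Si$ into a union of blocks $M_1,\dots,M_k$ lying in disjoint balls. Then
\[
\tp(\Si)=q^{1-\chi(\Si)-2\la(u)}\,T(M_1,u)\cdots T(M_k,u),
\]
and each factor is, up to a power of $q$, the top coefficient of a Seifert surface. In particular, $\tp$ is multiplicative under Murasugi sum.
\end{Corollary}

Horizontal surfaces are null-homologous, and product regions are removed by the empty surface. So the corollary applies to the guts of a minimal genus Seifert surface, in the sense of \cite{AZ}. They determine $\tp(\Si)$ together with their embedding and the flow.

Next, let $J\subset S^1\times D^2$ be a \emph{fibred pattern}: its exterior fibres over the circle, with a connected fibre $F_J$ bounded by $J$ and $w\geq1$ longitudes. If $\Si$ is a Seifert surface of a knot $K$, then $F_J$ and $w$ parallel copies of $\Si$ form a Seifert surface $J(\Si)$ of the satellite.

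\begin{Corollary}\label{cor:sat}
There is an integer $\nu$, depending only on $J$, such that for every such $\Si$, of genus $g$,
\[
\tp(J(\Si))=q^{\nu g}\,\tp(\Si)\,\tp(J(D^2)).
\]
For positive cables, $\nu=2(w-1)$.
\end{Corollary}

One might hope, as in Floer theory, for an invariant of the abstract sutured manifold that is multiplicative over all pieces. Both hopes fail. In Section \ref{sec:comp} we show that the top coefficient depends on the embedding and on the flow, and that (4) is false for two linked solid tori.
\medskip

From the earlier results on $\tp$ we use only the genus bound and the effect of plumbing a Hopf band. The scalar $T(M,u)$ is defined by running the argument of Giroux and Goodman \cite{GG} on the partial open books of Honda, Kazez and Mati\'c \cite{HKM}. We then identify $\TT(M,u)$ with an extremal part of the multivariable invariant of Geer and Patureau-Mirand \cite{GP}, by doubling and reversing link components. General cabling formulas for that invariant are in \cite{GY}, and our bookkeeping of Hopf invariants is in the spirit of \cite{NR}. The idea of summing a decomposing surface with many copies of a Seifert surface goes back to Gabai. Related work includes sutured invariants from involutory Hopf superalgebras \cite{LN} and a relation between flows and quantum invariants of fibred links \cite{Pa}.
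\medskip

\noindent{\bf Plan of the paper.} Section \ref{sec:top} contains the topological preliminaries, and Section \ref{sec:LG} proves three formulas for the multivariable invariant. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and the corollaries in Section \ref{sec:app}. Section \ref{sec:comp} gives the examples.

\section{Decomposing along surfaces}\label{sec:top}

\subsection{Flows}
For a flow $u$, the bundle $TS^3/u$ has a unique trivialization up to homotopy. This turns a second flow $u'$ into a map $S^3\to S^2$. For generic $u'$, the points where $u'$ is a negative multiple of $u$ form an oriented framed link $C$, with push-off $C^\#$. The Hopf invariant vanishes on the positive Hopf fibration and satisfies
\begin{equation}\label{eq:hopf}
\la(u')=\la(u)-\lk(C,C^\#).
\end{equation}
If $u'=u$ outside a submanifold $Y$, put $\delta(u',u)=[C]\in H_1(Y)$. This class is additive and takes all values. If $Y$ is connected, then $u'$ is homotopic to $u$ relative to the complement of $Y$ exactly when $\delta(u',u)=0$ and $\la(u')=\la(u)$. See \cite[Section 4.2]{Ge}.

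The self-linking number $\slk_u(K)$ of a closed orbit is its linking number with its push-off along the trivialization. We call $K$ \emph{linear} if $u=\p_t+\omega\p_\theta$ on a neighbourhood $N(K)=S^1\times D^2$, for a constant $\omega$. Here $(r,\theta)$ are polar coordinates and $t$ runs along the Seifert longitude.

A \emph{reversal} of a linear orbit $K$ is a flow $\bar u$ equal to $u$ outside $N(K)$ and to $f(r)\p_t+g(r)\p_\theta$ inside. As $r$ decreases, $(f,g)$ moves along the segment from $(1,\omega)$ to some $(-1,\bar\omega)$ with $\bar\omega\neq-\omega$, and it is constant near $r=0$. Thus $\bar u$ has the oppositely oriented knot $\bar K$ as a linear orbit. In this case $C=K$, and near $K$ we have $\bar u\equiv(\omega+\bar\omega)\p_\theta$ modulo $u$. So $C$ has the self-linking framing, and its orientation does not depend on $\omega$ or $\bar\omega$. We fix the sign of $\delta$ by declaring $\delta(\bar u,u)=[K]$. If $K'$ is another linear orbit, then
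\begin{equation}\label{eq:rev}
\begin{gathered}
\la(\bar u)=\la(u)-\slk_u(K),\qquad \slk_{\bar u}(\bar K)=-\slk_u(K),\\
\slk_{\bar u}(K')=\slk_u(K')+2\lk(K,K').
\end{gathered}
\end{equation}
The first formula is \eqref{eq:hopf}. The second holds because reversing $\bar K$ along the same segment gives back $u$ up to homotopy. For the third, compute $\la$ after reversing $K$ and $K'$, first simultaneously and then one at a time.

\subsection{Blocks}
A \emph{block} of $u$ is a compact $3$-dimensional submanifold $M\subset S^3$ with convex corners, possibly empty or disconnected. Its boundary consists of an entrance surface $R_-$ and an exit surface $R_+$, both transverse to $u$, and of annuli fibred by orbit segments from $\p R_-$ to $\p R_+$. We require that $R_\pm$ have no closed components and that the exterior $X$ be connected. The cores of the annuli are the sutures.

Each component of $M$ is balanced, that is, it has $\chi(R_+)=\chi(R_-)$. This is the only obstruction to extending a flow from the boundary. So every balanced sutured submanifold with connected exterior is a block of some flow. By Alexander duality, $\lk\colon H_1(M)\times H_1(X)\to\Z$ is a perfect pairing of free abelian groups.

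Let $Y$ be a block, or the exterior of a link of linear orbits, in which case $R_\pm(Y)=\emptyset$. Let $S\subset Y$ be a compact, properly embedded, possibly empty surface, transverse to $u$ and cooriented by it. For a block $M'\subset\operatorname{int}Y\setminus S$ we write $Y\dec{S}M'$ if
\begin{enumerate}
\item[(i)] every point of $Y\setminus(S\cup M')$ reaches $S\cup M'\cup R_\pm(Y)$ in both time directions, and
\item[(ii)] every orbit segment in $Y$ that leaves $M'$ and returns to it meets $S$.
\end{enumerate}
This includes every decomposition of a block in the sense of \cite{Ga1} whose pieces are balanced and have no closed components in $R_\pm$. Indeed, choose $u$ transverse to $S$ near $S\cup\p Y$, extend it over the pieces, and remove a thin neighbourhood of $S\cup\p Y$.

If $M\dec{\emptyset}M'$, then the backward flow embeds $R_-(M')$ in $R_-(M)$. Let $P$ be the closure of its complement. Up to collars, $M$ is then the union of $M'$ and the flow box $P\times I$.

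\subsection{Sections and pages}
Let $L=L_1\cup\dots\cup L_k\subset X$ be a nonempty link of linear orbits, with exterior $E$. A \emph{section} of $(M,u)$ is a pair $(L,F)$ such that $E\dec{F}M$ and $F\cup\p E$ is connected. Its \emph{multiplicities} are $n_i=\mu_i\cdot F$, where $\mu_i$ is the meridian of $L_i$. Put
\[
s_i=\slk_u(L_i)+\lk(L_i,L\setminus L_i).
\]
Since $TF$ is the restriction of $TS^3/u$, the Poincar\'e--Hopf theorem gives
\begin{equation}\label{eq:euler}
\textstyle\sum_in_is_i=-\chi(F).
\end{equation}
The backward flow embeds $R_-(M)$ in $F$. The section is \emph{open} if every component of the complement of this subsurface meets $\p F$.

A \emph{page} is an open section with all $n_i=1$. After an isotopy along the flow, $F$ then extends radially to a Seifert surface $\Si$ of $L$, which we also call a page. The flow is \emph{adapted} to $\Si$: the boundary consists of positively oriented linear orbits, and the interior is positively transverse to $u$. Every Seifert surface has an adapted flow. It is a page of the block $M_\Si$ obtained by removing a tube around $\p\Si$ and a flow box around $\Si$.

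\begin{lemma}\label{lem:moves}
Let $(L,F)$ be an open section of $(M,u)$. Let $K\subset L$ be a component with multiplicity $n$, whose Seifert longitude has intersection number $l$ with $F$.
\begin{enumerate}
\item[(a)] If $n\neq0$, some reversal of $K$ has an open section whose link is $L$ with $K$ reversed. The multiplicity of $\bar K$ is $-n$.
\item[(b)] Let $L_N$ be obtained by replacing $K$ with two parallel copies of linking number $N$. A homotopy inside $N(K)$ turns $u$ into a flow $u_N$ for which both copies are linear orbits with self-linking number $\slk_u(K)$. If $l+Nn>0$ and $n=n'+n''$, then $L_N$ is the link of an open section of $(M,u_N)$ in which the copies have multiplicities $n'$ and $n''$.
\end{enumerate}
In both cases the other multiplicities are unchanged.
\end{lemma}

\begin{proof}
The orbits on $\p N(K)$ meet $F$, so $l+\omega n>0$. After an isotopy along the flow, $F\cap\p N(K)$ is a level set of $lt+n\theta$. Its radial extension is transverse to $f\p_t+g\p_\theta$ whenever $lf+ng>0$.

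For (a), choose $\bar\omega$ with $-l+\bar\omega n>0$. Then $\bar\omega\neq-\omega$, and the segment defining $\bar u$ lies in the half-plane $lf+ng>0$. Shrink $N(K)$ and extend $F$ radially.

For (b), let $\omega$ vary monotonically with $r$ until it equals $N$ on a smaller solid torus. There the flow is a product circle bundle, and we take two of its fibres as the copies of $K$. Extend $F$ radially up to this solid torus. What remains is the product of a pair of pants with a circle. The class with values $n',n''$ on the new meridians has value $l+Nn>0$ on the circle. So it is represented by a fibration that is transverse to the circles and extends $lt+n\theta$. Extend $F$ by a fibre.

In both cases the added region is invariant and all its orbits meet the added surface. Each component of that surface meets the new boundary, so the new section is open.
\end{proof}

We use two results from contact topology. Let $X$ be a compact connected oriented $3$-manifold, with sutures $\gamma$ on every boundary component.

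\begin{theorem}[{\cite[Theorems 1.1, 1.2 and Section 3]{HKM}; see also \cite{EO,BHH}}]\label{thm:giroux}
Every positive contact structure on $X$ with convex boundary divided by $\gamma$ is supported by a partial open book decomposition. Two decompositions that support isotopic contact structures become isotopic after positive stabilizations.
\end{theorem}

\begin{theorem}[\cite{El}]\label{thm:eli}
A plane field on $X$ that is a positive contact structure near $\p X$ is homotopic relative to $\p X$ to a contact structure. Two contact structures that agree near $\p X$, are overtwisted in the interior and are homotopic relative to $\p X$ are isotopic.
\end{theorem}

\begin{proposition}\label{prop:pages}
Let $M$ be a block of $u$.
\begin{enumerate}
\item[(a)] After a homotopy of $u$ relative to $M$, there is a page. It can be chosen with at least two boundary components, whose classes generate $H_1(X)$.
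\item[(b)] Let $\Si,\Si'$ be pages of $(M,u)$ and $(M,u')$, where $u'=u$ on $M$ and $\delta(u',u)=0$. Then $\Si$ and $\Si'$ become isotopic after plumbing Hopf bands. The numbers $k,k'$ of negative bands can be chosen with $\la(u)+k=\la(u')+k'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first translate pages into partial open books. For $M=\emptyset$ these are ordinary open books, and the argument is that of \cite{GG}. Near $\p M$ fix a contact form $\alpha_0$ that is adapted to the sutured manifold $M$ in the sense of \cite{CGHH} and whose Reeb field is a positive multiple of $u$. With its corners rounded, $\p M$ is convex and is divided by the sutures.

A partial open book decomposition of $X$ is a way to attach product one-handles to $M$ so that the complement is a product $\Si\times I$. Give the handles and the product their vertical flows, and push $\p\Si$ slightly off $M$. Then $\Si$ is a page. Every page arises in this way, because openness says that $\Si$ is obtained from its copy of $R_-$ by attaching one-handles.

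To construct the supported contact structure, extend $\alpha_0$ over the handles with vertical Reeb field, and then over the complement by the Thurston--Winkelnkemper construction. The Reeb field is positively tangent to $\p\Si$ and positively transverse to the levels of the products. Hence it is homotopic, relative to $M$, to the flow of the page. A positive stabilization plumbs a positive Hopf band to $\Si$, and changes neither $M$ nor the contact structure.

(a) By Theorem \ref{thm:eli}, $u|_X$ is homotopic relative to $\p X$ to the coorientation of a contact structure, and Theorem \ref{thm:giroux} gives a page $\Si$. As $X$ is obtained from $\Si\times I$ by attaching two-handles, $H_1(X)$ is generated by simple closed curves in $\Si$. Given such a curve, push a finger of it across $\p\Si$ to get an arc, and stabilize along this arc. The core of the new Hopf band is null-homologous in $X$. So one boundary component splits into two, one of which is homologous to the curve up to sign. Do this for a nonempty list of generators.

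(b) A boundary connected sum with a negative Hopf band changes the flow only in a ball of $X$. It raises $\la$ by one and makes the contact structure overtwisted. Perform $k\geq1$ such sums on $\Si$ and $k'\geq1$ on $\Si'$, where $\la(u)+k=\la(u')+k'$. The resulting flows are homotopic relative to $M$. So the contact structures are isotopic by Theorem \ref{thm:eli}, and Theorem \ref{thm:giroux} applies.
\end{proof}

\section{Links-Gould invariants}\label{sec:LG}

\subsection{The one-variable invariant}
We need the following facts besides the genus bound. The invariant $LG$ is multiplicative under connected sum, and it is a Laurent polynomial in $pq$ and $p^{-1}q$ \cite{Is}. Plumbing a positive or negative Hopf band to a Seifert surface multiplies $\tp$ by $q$ or $q^{-1}$, respectively \cite[Lemma 4.1]{LNV1}.

\subsection{The multivariable invariant}
We recall results of \cite{GP}. We replace $q$ there by $q^{-1}$, to match \cite{LNV1}, and we rescale the modified dimension by $q^{-1}$. Write $\{z\}=q^z-q^{-z}$ and $[n]=\{n\}/\{1\}$.
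\begin{enumerate}
\item[(a)] Quantum $\mathfrak{sl}(2|1)$ has modules $V(n,a)$, for integers $n\geq0$ and $a\in\C$, which are called typical if $a(a+n+1)\neq0$. A typical module has twist and modified dimension
\[
q^{2a(a+n+1)}\qquad\text{and}\qquad\frac{q^{-1}[n+1]}{\{a\}\{a+n+1\}}.
\]
Cut a coloured framed link open along a typical component, and multiply the Reshetikhin--Turaev scalar by the modified dimension. The result $RT'$ does not depend on the cut.
\item[(b)] Let $W_b$ be the four-dimensional module $V(0,b-1)$. Then $W_b^*\cong W_{1-b}$. For generic parameters, $V(n,a)\otimes W_b$ is the direct sum of $V(n,a+b)$, $V(n,a+b-1)$, $V(n+1,a+b-1)$ and $V(n-1,a+b)$. The last two have odd highest weight vectors, and the last is omitted if $n=0$.
\item[(c)] The matrices defining $W_b$ and its braidings make sense for all $b$ and depend continuously on $b$. They show that $W_0$ has a trivial submodule. We call the quotient $U$.
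\item[(d)] Let $L$ have $k\geq2$ components and linking matrix $(\ell_{ij})$. Colour $L_i$ by $W_{b_i}$ and put $x_i=q^{2b_i}$. Then
\[
G_L(x_1,\dots,x_k)=q^{-\sum_{i,j}\ell_{ij}(2b_ib_j-b_i-b_j)}\,RT'(L)\in\Z[q^{\pm1},x_1^{\pm1/2},\dots,x_k^{\pm1/2}]
\]
does not depend on the framing. Moreover
\[
G_L(y,\dots,y)=\frac{y}{(y-1)(y-q^2)}\,LG(L;y/q,q).
\]
\end{enumerate}
Links to which we apply $G$ will always have at least two components. If $L$ consists of linear orbits of $u$, we normalize $G_L$ as
\[
Z(L,u)=q^{2\la(u)}\,x_1^{-s_1}\cdots x_k^{-s_k}\,G_L .
\]
If $u$ is adapted to $\Si$ and $L=\p\Si$, then \eqref{eq:euler} and the genus bound give
\begin{equation}\label{eq:base}
Z(L,u)(y,\dots,y)=q^{2\la(u)+\chi(\Si)-1}\tp(\Si)+\text{negative powers of }y.
\end{equation}

\subsection{Three formulas}

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(a)] If $\bar u$ is a reversal of $L_1$ and $\bar L$ is $L$ with $L_1$ reversed, then
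\[
Z(\bar L,\bar u)(q^2/x_1,x_2,\dots,x_k)=Z(L,u)(x_1,x_2,\dots,x_k).
\]
\item[(b)] Double $L_1$ as in Lemma \ref{lem:moves}(b). Give the copies the variables $x',x''$ and set $x_1=x'x''$. Then
\[
Z(L_N,u_N)=Z(L,u)+A\,x_1^{-N}+B\,(q^4x_1^{-2})^N .
\]
Here $A,B$ do not depend on $N$ and are rational functions whose denominators involve only $q$ and $x_1$.
\item[(c)] Let $K_m$ be knots disjoint from $L$, where $K_{m+1}$ is obtained from $K_m$ by adding one more positive turn around $L_1$ at a fixed place. Then
\[
y^{-\lk(K_m,L)}\,G_{L\cup K_m}(y,\dots,y,1)=G_L(y,\dots,y)+A\,y^{-m}+B\,(q^4y^{-2})^m
\]
for rational functions $A,B$ that do not depend on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reversing $L_1$ and replacing $b_1$ by $1-b_1$ preserves $RT'$. It multiplies the correction factor in (d) by $q^{-2\lk(L_1,L\setminus L_1)}$. By \eqref{eq:rev}, $s_1$ changes sign and the other $s_i$ are unchanged. So $x_1^{-s_1}$ is replaced by $q^{2s_1}x_1^{-s_1}$, while $q^{2\la}$ is multiplied by $q^{-2\slk_u(L_1)}$. The three factors cancel.

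(b) Give $L_1$ the framing $N$ and put $b=b'+b''$. Then $RT'(L_N)$ is the value of $RT'$ on $L$ with $L_1$ coloured by
\[
W_{b'}\otimes W_{b''}=W_b\oplus V(1,b-2)\oplus W_{b-1}.
\]
The twists of the summands are $q^{2b(b-1)}$ times $1$, $x_1^{-1}$ and $q^4x_1^{-2}$. The correction factor of $L_N$ is that of $L$ times $x_1^N\prod_{j>1}x_j^{\ell_{1j}}$. This monomial cancels in $Z$, because both copies have $s=s_1+N$ and each other $s_j$ increases by $\ell_{1j}$. The formula follows. Solving for $A$ and $B$ from consecutive values of $N$ shows that they have the stated form.

(c) Colour $L$ by $W_b$, with $y=q^{2b}$ generic, colour $K_m$ by $W_0$, and cut along $L$. By continuity, (d) remains valid for this colouring. The correction factor is that of $L$ times $y^{\lk(K_m,L)}$. The invariant is additive over composition factors of the colour of the closed component $K_m$, and the trivial submodule contributes $G_L$.

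For the quotient $U$, characters give $W_b\otimes U=V(1,b-2)\oplus W_{b-1}$, and $U$ has trivial twist. So the double braiding on $W_b\otimes U$ is diagonalizable with eigenvalues $y^{-1}$ and $q^4y^{-2}$. Passing from $K_m$ to $K_{m+1}$ inserts this double braiding once.
\end{proof}

\section{Proof of the decomposition theorem}\label{sec:proof}

\subsection{The invariant}
Let $M$ be a block of $u$, and choose a page $\Si$ for a flow homotopic to $u$ relative to $M$. Define
\[
T(M,u)=q^{2\la(u)+\chi(\Si)-1}\tp(\Si)\in\Z[q^{\pm2}].
\]
This expression is preserved by plumbing a positive Hopf band. It is also preserved by plumbing a negative one and raising $\la$ by one. By Proposition \ref{prop:pages}(b), it therefore does not depend on $\Si$, and $T(M,u')=T(M,u)$ whenever $u'=u$ on $M$ and $\delta(u',u)=0$. So for $c\in H_1(X)$ we may write $T(M,u+c)$ for the value on any flow $u'$ with $\delta(u',u)=c$.

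\begin{lemma}\label{lem:special}
Let $(L,F)$ be an open section of $(M,u)$ with all $n_i\neq0$. For all $m_1,\dots,m_k\in\Z$,
\[
Z(L,u)\big|_{x_i=q^{2m_i}y^{n_i}}=T\Big(M,u+\sum_im_i[L_i]\Big)+\text{negative powers of }y.
\]
\end{lemma}

\begin{proof}
Consider two operations on pairs $(n,m)$ with $n\neq0$. The first is the reflection $(n,m)\mapsto(-n,1-m)$. The second is addition, allowed when the sum has $n\neq0$.

Every pair can be obtained from $(1,0)$ by these operations. Indeed, we get $(2,0)$ and $(-1,1)$, then their sum $(1,1)$, and its reflection $(-1,0)$. Sums now give all pairs with $m\geq0$, and reflections give the rest. We induct on the total number of operations needed to obtain all the pairs $(n_i,m_i)$. If this number is zero, the section is a page and the claim is \eqref{eq:base}. Otherwise, suppose $(n_1,m_1)\neq(1,0)$ and undo the last operation in a shortest expression for it.

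If that operation is a reflection, reverse $L_1$ by Lemma \ref{lem:moves}(a) and give it the pair $(-n_1,1-m_1)$. By Lemma \ref{lem:alg}(a) the left side is unchanged. So is the right side, because $[L_1]+(1-m_1)[\bar L_1]=m_1[L_1]$.

If it is an addition $(n_1,m_1)=(n',m')+(n'',m'')$, double $L_1$ by Lemma \ref{lem:moves}(b) and give the copies these two pairs. This is possible as soon as $Nn_1$ is large, and it does not change the right side. By Lemma \ref{lem:alg}(b), the left side changes by terms whose degree in $y$ tends to $-\infty$ as $Nn_1\to+\infty$. So the claim for $L_N$ implies the claim for $L$.
\end{proof}

Given a section, identify $x_i$ with $e^{\mu_i}$, and grade monomials by intersection number with $F$, so that $\deg x_i=n_i$. The inclusion $j\colon M\to E$ satisfies $j_*e^a=\prod_ix_i^{\lk(a,L_i)}$.

\begin{proposition}\label{prop:open}
There is a unique $\TT(M,u)=\sum_aT_ae^a\in\Z[q^{\pm1}][H_1(M)]$ such that
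\begin{equation}\label{eq:char}
T(M,u+c)=\sum_aT_a\,q^{2\lk(a,c)}\qquad\text{for all }c\in H_1(X).
\end{equation}
For every open section $(L,F)$ of $(M,u)$,
\begin{equation}\label{eq:face}
Z(L,u)=j_*\TT(M,u)+\text{terms of negative degree}.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from the linear independence of characters. Consider first an open section with all $n_i\neq0$. By Lemma \ref{lem:special}, each homogeneous part of $Z(L,u)$ of positive degree vanishes at all points $x_i=q^{2m_i}$, so it is zero. The part $\sum_\alpha z_\alpha x^\alpha$ of degree zero, where $\alpha\in(\frac12\Z)^k$, satisfies
\begin{equation}\label{eq:zero}
\sum_\alpha z_\alpha\,q^{2\alpha\cdot m}=T\Big(M,u+\sum_im_i[L_i]\Big)\qquad\text{for all }m\in\Z^k.
\end{equation}

Apply this to a page as in Proposition \ref{prop:pages}(a), so that $\Z^k\to H_1(X)$ is onto. By independence of characters, each $\alpha$ that occurs vanishes on the kernel of this map. The right side of \eqref{eq:zero} is even in $q$. If $\alpha\notin\Z^k$, then the character $m\mapsto(-q)^{2\alpha\cdot m}$ differs from every character $m\mapsto q^{2\alpha'\cdot m}$. So replacing $q$ by $-q$ shows that only integral $\alpha$ occur. Each of them is therefore $j_*a$ for a unique $a\in H_1(M)$, and $T_a=z_\alpha$ satisfies \eqref{eq:char}. Comparing \eqref{eq:char} with \eqref{eq:zero} now proves \eqref{eq:face} for all open sections with nonzero multiplicities.

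For the remaining sections, induct on the number of zero multiplicities. If $n_1=0$, then $l>0$ in Lemma \ref{lem:moves}, and we can double $L_1$ with multiplicities $1,-1$ for every $N$. Each $Z_N=Z(L_N,u_N)$ then satisfies \eqref{eq:face}, and its part of degree zero is $j_*\TT(M,u)$ with $x_1=x'x''$. The monomials $\rho=x_1^{-1}$ and $\rho'=q^4x_1^{-2}$ have degree zero, and Lemma \ref{lem:alg}(b) gives
\[
(1-\rho)(1-\rho')\,Z(L,u)=Z_2-(\rho+\rho')Z_1+\rho\rho'Z_0 .
\]
Hence $Z(L,u)$ satisfies \eqref{eq:face} too.
\end{proof}

\subsection{Product regions}

\begin{lemma}\label{lem:tube}
Let $M_0$ be obtained from a block $M$ by removing a flow box $D^2\times I$ that runs from the interior of $R_-$ to the interior of $R_+$. Then $T(M_0,u)=T(M,u)$.
\end{lemma}

\begin{proof}
Choose a page $(L,F)$ of $M$ with at least two boundary components. The core of the box extends to an orbit segment from $F$ to $F$. As $F$ is connected, we can close this segment up by a path that follows $F$ to $L_1$, turns $m\geq1$ times around $L_1$, and follows $F$ back. Call the resulting knot $K_m$.

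A neighbourhood of $F\cup\p E$ is fibred by parallel copies of $F$, and the path can be tilted to be positively transverse to them. Homotope $u$ in this neighbourhood, through flows transverse to the copies, to a flow $u_m$ for which $K_m$ is a linear orbit. Then $(L\cup K_m,F\setminus N(K_m))$ is an open section of $(M_0,u_m)$, with multiplicity $1$ on $L$ and $0$ on $K_m$. By \eqref{eq:face}, for every $m\geq1$,
\[
Z(L\cup K_m,u_m)(y,\dots,y,1)=T(M_0,u)+\text{negative powers of }y.
\]
By \eqref{eq:euler} and Lemma \ref{lem:alg}(c), the left side equals
\[
Z(L,u)(y,\dots,y)+q^{2\la(u)}y^{\chi(F)}\big(A\,y^{-m}+B\,(q^4y^{-2})^m\big).
\]
For large $m$ the second summand has negative degree. The first has constant term $T(M,u)$ by \eqref{eq:base}.
\end{proof}

\begin{proposition}\label{prop:prod}
If $M\dec{\emptyset}M'$, then $\TT(M,u)=i_*\TT(M',u)$. Formula \eqref{eq:face} holds for every section, open or not.
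\end{proposition}

\begin{proof}
Up to collars, $M=M'\cup(P\times I)$. If every component of $P$ meets $\p R_-(M)$, then a page of $M$ is a page of $M'$, so $T(M,u)=T(M',u)$. In general we reach this situation by removing a box $D^2\times I$ from each component of $P\times I$, which preserves $T$ by Lemma \ref{lem:tube}. The equality holds for all flows that agree with $u$ on $M$, so \eqref{eq:char} gives the first claim.

Given a section $(L,F)$ of $M$, remove from $E$ a thin collar of $\p E$ and a thin flow box around $F$. Since $F\cup\p E$ is connected, the result $M^+$ is a block. The pair $(L,F)$ is an open section of $M^+$, and $M^+\dec{\emptyset}M$. So the second claim follows from the first and Proposition \ref{prop:open}.
\end{proof}

\subsection{Extending a decomposing surface}
The next lemma turns a decomposition of a block into a section.

\begin{lemma}\label{lem:extend}
Let $M\dec{S}M'$, and let $(L,F)$ be a page of $M$ whose boundary components generate $H_1(X)$. There is a class $\psi\in H^1(E)$, whose restriction to $M$ is dual to $S$, with the following property. For all large $n$ there is a section $(L,F_n)$ of $(M',u)$ dual to $\psi+n[F]$.
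\end{lemma}

\begin{proof}
For a surface $\Phi$ transverse to $u$, let $f_\Phi$ be a smooth map to $\R/\Z$ as follows. It is $0$ outside a thin open flow box around $\Phi$. Across the box it winds once, with $u\cdot f_\Phi>0$, and $f_\Phi^{-1}(\frac12)=\Phi$. We choose the box of $F$ disjoint from $M$.

Extend $S$ slightly to a transverse surface in a regular neighbourhood $V$ of $M$. The map $j_*\colon H_1(M)\to H_1(E)$ is the transpose of the surjection $\Z^k\to H_1(X)$, so $H^1(E)\to H^1(M)$ is onto. Hence $f_S$ extends from $V$ to a smooth map $g\colon E\to\R/\Z$.

Every point of $E\setminus M$ is joined to $F$ by an orbit segment that avoids $M$. Pushing a disk of $F$ along this segment gives a transverse surface through the point that avoids $M$. Choose finitely many such surfaces whose boxes avoid $M$ and cover $E\setminus\operatorname{int}V$, and let $f$ be the sum of their maps. Fix $n_0$ so large that $h_0=g+n_0f$ satisfies $u\cdot h_0>0$ outside $\operatorname{int}V$. Let $\psi$ be the class of $h_0$, and put
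\[
h=h_0+nf_F,\qquad F_n=h^{-1}(\tfrac12)\qquad(n\geq1).
\]
On $V$, every summand of $h$ is nondecreasing along $u$ and has positive derivative wherever it is nonzero. So $u\cdot h\geq0$ on $E$, with strict inequality where $h\neq0$. Thus $F_n$ is a properly embedded surface transverse to $u$. It is dual to $\psi+n[F]$, and $F_n\cap M=S$.

An orbit that crosses the box of $F$ meets $F_n$. An orbit that leaves $M$ crosses this box before returning to $M$, and an orbit that stays outside $M$ crosses it repeatedly. Together with $M\dec{S}M'$, this gives $E\dec{F_n}M'$.

It remains to show that $F_n\cup\p E$ is connected. Join any two components of $\p F$ by an arc $\beta\subset F$, and lift $h$ to $\R$ on the part of the box over $\beta$. For large $n$, some half-integer lies between the values of $h$ on the bottom and on the top. Its level set is a graph over $\beta$. So $F_n$ connects all components of $\p E$, and we need only exclude closed components of $F_n$.

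A closed component would have all of $\p E$ on one side. Take an innermost one, $\Phi$. It bounds a region of $E$ whose interior misses $F_n$, and $u$ points either into or out of this region along all of $\Phi$. Suppose it points in; the other case is symmetric. The forward orbits from $\Phi$ never return to $F_n$, so they all reach $M'$. Then $\Phi$ lies in the image of the embedding $R_-(M')\to F_n$. This is impossible, because $R_-(M')$ has no closed component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) holds by definition, since $\Si$ is a page of $M_\Si$. Part (3) follows from \eqref{eq:char}.

For (2), homotope $u$ relative to $M$ so that there is a page $(L,F)$ as in Proposition \ref{prop:pages}(a). Then $j_*$ is injective on $H_1(M)$. By \eqref{eq:face}, $Z(L,u)$ is the sum of $j_*\TT(M,u)$ and finitely many monomials of negative $F$-degree. Take $F_n$ from Lemma \ref{lem:extend}, with $n$ so large that those monomials also have negative $F_n$-degree. The $F_n$-degree of $j_*e^a$ is $a\cdot S$. By Proposition \ref{prop:prod}, applied to the section $(L,F_n)$ of $M'$, no monomial of $Z(L,u)$ has positive $F_n$-degree, and the part of degree zero is $j_*i_*\TT(M',u)$. This is (2).

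For (4), write $S^3=B_1\cup B_2$ with $M_i$ inside the ball $B_i$. Choose a page $\Si_i$ of $(M_i,u_i)$, where $u_i$ is homotopic to $u$ relative to $M_i$. The exterior $X_i$ of $M_i$ is connected. So, after an isotopy fixing $M_i$, the other ball is a standard neighbourhood of a point of $\p\Si_i$. The boundary connected sum of $\Si_1$ and $\Si_2$ along $\p B_1$ is then a page of $M$ for the connected sum $u'$ of the two flows. Under this sum $\la$ and $1-\chi$ are additive and $LG$ is multiplicative. Hence
\[
T(M,u')=T(M_1,u)\,T(M_2,u).
\]
The flow $u'$ differs from $u_i$ only in a ball of $X_i$. So $\delta(u',u)$ vanishes in $H_1(X)=H_1(X_1)\oplus H_1(X_2)$, and $T(M,u')=T(M,u)$. This holds for every flow that agrees with $u$ on $M$, so (4) follows from \eqref{eq:char}.

Finally, if $\Si$ is a page of $(M,u')$, then $M_\Si\dec{\emptyset}M$, so (1) and (2) determine $T(M,u')$. Pages exist for every value of $\delta(u',u)$, so (3) then determines $\TT(M,u)$.
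\end{proof}

\begin{remark}\label{rem:inside}
Changing the flow inside $M$ only multiplies $\TT$ by a monomial. Suppose that $u'=u$ on $X$, and put $\delta=\delta(u',u)\in H_1(M)$. The flows $u+c$ and $u'+c$ have the same pages, and by \eqref{eq:hopf} their Hopf invariants differ by $\la(u')-\la(u)-2\lk(\delta,c)$. So \eqref{eq:char} gives
\[
\TT(M,u')=q^{2\la(u')-2\la(u)}\,e^{-2\delta}\,\TT(M,u).
\]
In particular, $\TT(M_\Si,u)$ is an invariant of $\Si$ up to a monomial.
\end{remark}

\section{Proof of the topological applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:guts}]
If $S$ is null-homologous, then $a\cdot S=0$ for every $a$, so Theorem \ref{thm:main}(2) gives $T(M,u)=T(M',u)$. The formula now follows from parts (1) and (4). Each factor is computed by a page of $M_i$.

Let $\Si$ be a Murasugi sum of $\Si_1\subset B_1$ and $\Si_2\subset B_2$ along a polygon in the sphere $\p B_1=\p B_2$. The complementary disk of the polygon, suitably oriented, decomposes $M_\Si$ into copies of $M_{\Si_1}$ and $M_{\Si_2}$, one in each ball \cite{Ga2}. For $\epsilon,\eta\in\{0,1\}$, let $\Si_{\epsilon\eta}$ be the sum in which $\Si_1$ is replaced by a disk if $\epsilon=0$, and $\Si_2$ is replaced by a disk if $\eta=0$. Thus $\Si_{11}=\Si$, the surfaces $\Si_{10}$ and $\Si_{01}$ are isotopic to $\Si_1$ and $\Si_2$, and $\Si_{00}$ is a disk.

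Choose adapted flows $u_{\epsilon\eta}$ that are transverse to the decomposing disk, and that depend only on $\epsilon$ in $B_1$ and only on $\eta$ in $B_2$. A change of flow inside one ball does not affect $T$ of the piece in the other. So the formula just proved has the form
\[
\tp(\Si_{\epsilon\eta})=q^{1-\chi(\Si_{\epsilon\eta})-2\la(u_{\epsilon\eta})}\,t_\epsilon\,t'_\eta .
\]
By \eqref{eq:hopf}, the exponent is a function of $\epsilon$ plus a function of $\eta$. Therefore
\[
\tp(\Si_{11})\tp(\Si_{00})=\tp(\Si_{10})\tp(\Si_{01}),
\]
and $\tp(\Si_{00})=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
Choose $u$ adapted to $\Si$ and equal to $\p_t+\p_\theta$ on $N(K)$. Inside $N(K)$, replace it by a fixed flow that is transverse to the fibres of the pattern and has $J$ as linear orbits. Call the result $u'$. Then $J(\Si)$ is a page of $(M_\Si,u')$.

The link $C\subset N(K)$ comparing $u'$ with $u$ has a winding number $\kappa$ that depends only on the pattern. Since $K$ bounds $\Si$ in the exterior of $M_\Si$, we have $\delta(u',u)=\kappa[K]=0$. So $T(M_\Si,u')=T(M_\Si,u)$, that is,
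\[
\tp(J(\Si))=q^{\chi(\Si)-\chi(J(\Si))-2(\la(u')-\la(u))}\,\tp(\Si).
\]
Compare the exponent with its value for $\Si=D^2$. The term $\chi(\Si)-\chi(J(\Si))$ increases by $2g(w-1)$. By \eqref{eq:euler}, $\slk_u(K)=2g-1$, so the trivialization of $TS^3/u$ gains $2g$ twists along $K$. This increases $\lk(C,C^\#)$ by $2g\kappa$. By \eqref{eq:hopf}, the formula holds with $\nu=2(w-1)+4\kappa$.

For a positive cable, $u'$ can be taken to be a Seifert fibration near the core of $N(K)$. It is then homotopic to $u$ inside $N(K)$, so $\kappa=0$.
\end{proof}

\section{Computations}\label{sec:comp}

Let $L_{k,N}$ be the $(k,kN)$-torus link with parallel orientations. Put $b=\sum b_i$ and $z=(x_1\cdots x_k)^{-1}$. By fact (b) of Section \ref{sec:LG}, $W_{b_1}\otimes\dots\otimes W_{b_k}$ is a sum of modules $V(i-j,b-1-i)$, with $i\geq j\geq0$ and parity $i+j$. The multiplicity $m_{ij}$ is that of the $\mathfrak{gl}_2$-module of highest weight $(i,j)$ in $(\Lambda\C^2)^{\otimes(k-1)}$. Summing twists against modified dimensions gives $G_{L_{k,N}}=z^{1-N(k-1)}Q_{k,N}(z)$, where
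\[
Q_{k,N}(z)=\sum_{i\geq j\geq0}m_{ij}\,\frac{(-q)^{i+j}\,[i-j+1]\,\big(q^{2j(i+1)}z^{i+j}\big)^N}{(1-q^{2i+2}z)(1-q^{2j}z)}.
\]
Using $m_{00}=1$, $m_{10}=k-1$, $m_{20}=\binom{k-1}{2}$ and $m_{11}=\binom k2$, we find
\begin{align*}
Q_{2,2}&=1+(1+q^2)z+q^4z^2,\\
Q_{3,1}&\equiv1-(1+q^2)z+q^6z^2 \pmod{z^3},\\
Q_{4,1}&\equiv1-2(1+q^2)z+(1+q^2+q^4+3q^6)z^2 \pmod{z^3}.
\end{align*}

In the examples below we reverse some components of $L_{k,N}$ and join the components by annuli, which form a section $F$. The braid axis has intersection number zero with $F$, and $\chi(F)=0$. So $Z$ is homogeneous of degree zero by \eqref{eq:euler}. By Proposition \ref{prop:prod}, $j_*\TT$ equals $Q_{k,N}(q^{2m}z)$ up to a monomial, for some $m\in\Z$, where $z^{-1}$ now stands for the class of the axis. By Theorem \ref{thm:main}(3) and Remark \ref{rem:inside}, the same holds for any other flow with the same block.

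\begin{example}[The flow and the embedding matter]
Let $A_n$ be the unknotted annulus whose boundary components have linking number $n$, and let $M=M_{A_{-2}}$. This is a solid torus whose core is the axis of $L_{2,2}$. So, up to powers of $q$, the pages of $M$ for the various flows have exactly the top coefficients
\[
q^{2m}+1+q^{-2}+q^{-2m},\qquad m\in\Z.
\]
Thus one embedded sutured manifold gives infinitely many values. For $m=0$ we recover $\tp(A_{-2})=3q^{-1}+q^{-3}$ from \cite{LNV1}. A twist along a meridian disk identifies $M$ with $M_{A_2}$ as an oriented sutured manifold. Yet $\tp(A_2)=3q+q^3$ is not in the list, even up to a power of $q$.
\end{example}

\begin{example}[Linked pieces]
Place $L_{4,1}$ as four Hopf fibres on a Heegaard torus, and orient them alternately. The four complementary annuli form a section of a block $M=M_1\sqcup M_2$. The pieces are linked solid tori, each with four sutures parallel to the fibres. So $j_*\TT(M,u)$ is given by $Q_{4,1}$.

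On its own, each $M_i$ is isotopic to the block cut out by two annuli that join one component of $L_{3,1}$ to the other two. So $\TT(M_i,u)$ is given by $Q_{3,1}$. If $\TT(M,u)$ were the product of the $\TT(M_i,u)$, we would have
\[
Q_{4,1}(z)=Q_{3,1}(q^{2m_1}z)\,Q_{3,1}(q^{2m_2}z)
\]
for some integers $m_1,m_2$. The coefficient of $z$ forces $m_1=m_2=0$. The coefficient of $z^2$ on the right is then $1+2q^2+q^4+2q^6$, which differs from that on the left. So the product formula fails. By \eqref{eq:char}, it already fails for the scalar $T$ and some flow.
\end{example}

\section{Additional comments}

We have required Seifert surfaces, and exteriors of blocks, to be connected. Connectedness is used in Lemma \ref{lem:extend} to exclude closed components, and we have not proved the decomposition formula without it. For Murasugi sums, the disconnected case reduces to the connected one by a skein relation \cite{ALNV}.

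Theorem \ref{thm:main}(3) and Remark \ref{rem:inside} describe completely how $\TT(M,u)$ depends on the flow. The examples show that it also depends on the embedding of $M$, and we have not determined that dependence.

\begin{thebibliography}{CGHH}

\bibitem[AZ]{AZ} I.~Agol and Y.~Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, arXiv:2203.12095.

\bibitem[ALNV]{ALNV} C.~Anghel, D.~L\'opez Neumann and R.~van der Veen, \emph{The top coefficient of the Links-Gould invariant is Murasugi-sum multiplicative}, arXiv:2610.09354.

\bibitem[BHH]{BHH} J.~Breen, K.~Honda and Y.~Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem[CHKT]{CHKT} M.~Chrisman, M.~Harper, B.-M.~Kohli and G.~Tahar, \emph{Deformed Alexander models of the Links--Gould invariant}, arXiv:2611.37629.

\bibitem[CGHH]{CGHH} V.~Colin, P.~Ghiggini, K.~Honda and M.~Hutchings, \emph{Sutures and contact homology I}, Geom. Topol. \textbf{15} (2011), 1749--1842.

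\bibitem[El]{El} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. \textbf{98} (1989), 623--637.

\bibitem[EO]{EO} T.~Etg\"u and B.~Ozbagci, \emph{On the relative Giroux correspondence}, arXiv:0802.0810.

\bibitem[FJR]{FJR} S.~Friedl, A.~Juh\'asz and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem[Ga1]{Ga1} D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[Ga2]{Ga2} D.~Gabai, \emph{The Murasugi sum is a natural geometric operation II}, Contemp. Math. \textbf{44} (1985), 93--100.

\bibitem[GY]{GY} S.~Garoufalidis and T.~Yu, \emph{Skein theory for $\mathfrak{sl}_{2|1}$-webs}, arXiv:2611.38805.

\bibitem[GP]{GP} N.~Geer and B.~Patureau-Mirand, \emph{Multivariable link invariants arising from $\mathfrak{sl}(2|1)$ and the Alexander polynomial}, J. Pure Appl. Algebra \textbf{210} (2007), 283--298.

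\bibitem[Ge]{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[GG]{GG} E.~Giroux and N.~Goodman, \emph{On the stable equivalence of open books in three-manifolds}, Geom. Topol. \textbf{10} (2006), 97--114.

\bibitem[HKM]{HKM} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009), 637--676.

\bibitem[Is]{Is} A.~Ishii, \emph{The LG invariant as a generalization of the Alexander polynomial}, Pacific J. Math. \textbf{225} (2006), 273--285.

\bibitem[Ju]{Ju} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem[KT]{KT} B.-M.~Kohli and G.~Tahar, \emph{A lower bound for the genus of a knot using the Links-Gould invariant}, arXiv:2310.15617.

\bibitem[LG]{LG} J.~Links and M.~Gould, \emph{Two variable link polynomials from quantum supergroups}, Lett. Math. Phys. \textbf{26} (1992), 187--198.

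\bibitem[LN]{LN} D.~L\'opez Neumann, \emph{Kuperberg invariants for balanced sutured 3-manifolds}, Canad. J. Math. \textbf{73} (2021).

\bibitem[LNV1]{LNV1} D.~L\'opez Neumann and R.~van der Veen, \emph{A plumbing-multiplicative function from the Links-Gould invariant}, arXiv:2502.12899.

\bibitem[LNV2]{LNV2} D.~L\'opez Neumann and R.~van der Veen, \emph{Top coefficients of ADO invariants are Murasugi-sum multiplicative}, arXiv:2610.08638.

\bibitem[NR]{NR} W.~Neumann and L.~Rudolph, \emph{Difference index of vectorfields and the enhanced Milnor number}, Topology \textbf{29} (1990), 83--100.

\bibitem[Pa]{Pa} S.~Park, \emph{Flow loops and quantum groups}, arXiv:2605.21382.

\end{thebibliography}

\end{document}
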